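\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\GLP}{\mathsf{GLP}}
\newcommand{\dia}[1]{\langle #1\rangle}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rS}{\mathrel{S}}
\newcommand{\rP}{\mathrel{P}}

\begin{document}
\title{The Length of the Reflection Order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{03D60, 03E45 (Primary); 03F45, 03E10.}

\begin{abstract}
We solve the ordering problem for all patterns of iterated and simultaneous $\Sigma^1_1$- and $\Pi^1_1$-reflection. The full reflection order has length exactly $\varepsilon_0$, and the rank of a pattern is computable. Five laws generate all implications between patterns, even when negations are allowed. If $\Sigma^1_2$- and $\Pi^1_2$-reflection are admitted too, the length becomes $\varphi_{\varepsilon_0}(0)$. If all finite levels are admitted and $V=L$, it is the Feferman--Sch\"utte ordinal $\Gamma_0$.

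The proofs use comparison of stages to recover Japaridze's polymodal logic from the reflection operators.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\Phi$ be a class of second-order formulas of set theory. An ordinal $\alpha$ is \emph{$\Phi$-reflecting on $X$} if every $\Phi$ statement with parameters that holds in $L_\alpha$ also holds in some $L_\beta$ containing the parameters, with $\beta\in X\cap\alpha$. Richter and Aczel \cite{AcRi74} related $\Pi^1_1$-reflection to stability, and Gostanian \cite{Go79} related $\Sigma^1_1$-reflection to the lengths of $\alpha$-recursive wellorderings. Aanderaa \cite{Aa74} proved that the first $\Pi^1_1$-reflecting ordinal precedes the first $\Sigma^1_1$-reflecting one. Aguilera \cite{Ag21} asked what happens when the two properties are iterated and combined.

\begin{definition}[\cite{Ag21}]
\emph{Reflection patterns} are generated from the empty pattern $\varnothing$ by the operations $s\wedge t$, $\sigma^1_1(s)$, and $\pi^1_1(s)$. Every ordinal is $\varnothing$-reflecting, and $\wedge$ is read as conjunction. An ordinal is $\sigma^1_1(s)$-reflecting (respectively, $\pi^1_1(s)$-reflecting) if it is $\Sigma^1_1$-reflecting (respectively, $\Pi^1_1$-reflecting) on the $s$-reflecting ordinals.
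\end{definition}

We call the $s$-reflecting ordinals \emph{witnesses} of $s$. The \emph{reflection order} compares patterns by their least witnesses, and the \emph{ordering problem} asks for a way of making this comparison.

The main theorem of \cite{Ag21} solves the problem for \emph{linear} patterns, those without $\wedge$; their order has length $\omega^\omega$. That article also describes the full order below $\sigma^1_1(\sigma^1_1)$. For the length of the full order it gives a nonrecursive upper bound, and it refers to \cite{Ag19} for a chain of length $\varepsilon_0$. We know of no later improvement. We show:

\begin{theorem}\label{ThmMain}
The full reflection order has length $\varepsilon_0$. There is an algorithm which computes the rank of any given pattern in Cantor normal form.
\end{theorem}

One may also ask when one pattern \emph{implies} another. We answer this for \emph{Boolean patterns}, in whose construction complements may be used as well.

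\begin{theorem}\label{ThmBoolean}
Let $s$ and $t$ be Boolean patterns. Every countable witness of $s$ is a witness of $t$ if, and only if, this follows from the laws \textup{(R1)--(R5)} of Theorem \ref{ThmLaws}. This relation is decidable. Moreover, a Boolean pattern that has a witness has the same least witness as some ordinary pattern, which can be found effectively.
\end{theorem}

The last question raised in \cite{Ag21} concerns \emph{higher patterns}, which may contain the operations $\sigma^1_n(\cdot)$ and $\pi^1_n(\cdot)$ of $\Sigma^1_n$- and $\Pi^1_n$-reflection for all $n\geq 1$. The \emph{level} of such a pattern is the largest $n$ that occurs in it. With $\varphi$ denoting the Veblen function, put
\[\theta_0=\omega,\qquad \theta_1=\varepsilon_0,\qquad \theta_{n+1}=\varphi_{\theta_n}(0)\quad(n\geq1).\]
The supremum of this sequence is $\Gamma_0$.

\begin{theorem}\label{ThmHigher}
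The order of patterns of level at most $2$ has length $\varphi_{\varepsilon_0}(0)$. If $V=L$, then for each $N\geq 1$ the order of patterns of level at most $N$ has length $\theta_N$, and the order of all higher patterns has length $\Gamma_0$. These orders are decidable.
\end{theorem}

Some hypothesis is needed to determine the order beyond level $2$. By theorems of Cutland and Kechris, $\sigma^1_3$ and $\pi^1_3$ occur in opposite orders under $V=L$ and under Projective Determinacy (see \cite[\S1]{AS}).

The laws are proved by stage comparison \cite{Mo74}, a method whose use in this subject goes back to \cite{Aa74}. From the laws we construct new operators satisfying Japaridze's logic $\GLP$. The ordinals $\varepsilon_0$ and $\Gamma_0$ then come from the known analysis of the closed fragment of that logic, due to Ignatiev \cite{Ig93} and Beklemishev \cite{Be04,Be05}. Other set-theoretic interpretations of $\GLP$ appear in \cite{Ba19,AP}. There the modalities form a hierarchy from the outset, whereas here the hierarchy has to be extracted from two operators, neither of which implies the other.

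\medskip
\noindent\textbf{Convention.} We consider only witnesses in the set $\Omega_1$ of countable recursively inaccessible ordinals. This does not affect the order: reflecting ordinals are recursively inaccessible, that property is first-order over $L_\alpha$, and all patterns turn out to have countable witnesses. We do not assume local countability, but the proofs are unchanged if it is imposed as in \cite{Ag21}.

\section{Stages and Reflection Transfer}\label{SectTransfer}
We first isolate the properties of $\Pi^1_1$ that we need. Let $\Omega\subseteq\Omega_1$, let $\Phi$ be one of the classes $\Pi^1_1$, $\Sigma^1_2$, $\Sigma^1_3,\dots$, and let $\check\Phi$ be its dual. A relation between ordinals $\alpha\in\Omega$ and sets $a\in L_\alpha$ is \emph{$\Phi$} if it has the form $L_\alpha\models\psi(a)$ for a single $\Phi$ formula $\psi$.

\begin{definition}
The pair $(\Omega,\Phi)$ is \emph{staged} if the following hold.
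\begin{enumerate}
\item[(H1)] The $\Phi$ relations are closed under $\wedge$, $\vee$, and quantification over $L_\alpha$.
\item[(H2)] There is a $\Phi$ relation ``$p$ is true at $\alpha$'' such that every $\Phi$ relation has the form ``$(e,a)$ is true at $\alpha$'' for some $e\in\omega$.
\item[(H3)] Each $p\in L_\alpha$ has a \emph{stage} $|p|_\alpha$, which is an ordinal if $p$ is true at $\alpha$ and is $\infty$ otherwise. The following two relations are $\Phi$:
\[p<^*q\iff |p|_\alpha<|q|_\alpha,\qquad p\leq^*q\iff |p|_\alpha\neq\infty\text{ and }|p|_\alpha\leq|q|_\alpha.\]
\item[(H4)] The sets $\Omega\cap\alpha$ and $\{(\beta,p):\beta\in\Omega\cap\alpha,\ p\in L_\beta\text{ is true at }\beta\}$ are defined over $L_\alpha$ by first-order formulas independent of $\alpha\in\Omega$.
\item[(H5)] There are $\alpha<\alpha'$ in $\Omega$ with $L_\alpha\prec L_{\alpha'}$.
\end{enumerate}
\end{definition}

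\begin{lemma}\label{LemStaged}
The pair $(\Omega_1,\Pi^1_1)$ is staged.
\end{lemma}
\proof
Let $\alpha^+$ denote the next admissible after $\alpha$. We use the theorem of Barwise, Gandy, and Moschovakis \cite{BGM} in its uniform version \cite[\S6]{AcRi74}: on countable admissible ordinals, the $\Pi^1_1$ relations are exactly those of the form $L_{\alpha^+}\models\psi(L_\alpha,a)$ with $\psi\in\Sigma_1$.

Now (H1) follows from $\Sigma_1$-collection, and (H2) from the $\Sigma_1$-definability of $\Sigma_1$ satisfaction. Thus $p=(e,a)$ is true at $\alpha$ if $L_{\alpha^+}\models\psi_e(L_\alpha,a)$, where $\psi_e$ is the $e$th $\Sigma_1$ formula. In that case let $|p|_\alpha$ be the least $\gamma>\alpha$ with $L_\gamma\models\psi_e(L_\alpha,a)$. Each of $p<^*q$ and $p\leq^*q$ says that there is a level of $L_{\alpha^+}$ at which $p$ is verified and $q$ is not verified (respectively, was not verified earlier). This gives (H3). Since $\beta<\alpha\in\Omega_1$ implies $\beta^+<\alpha$, we have (H4). For (H5), take two countable elementary initial segments of $L_{\omega_1^L}$.
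\endproof

Fix a staged pair. A set $X\subseteq\Omega$ is \emph{local} if $X\cap\alpha$ is defined over $L_\alpha$ by a parameter-free first-order formula independent of $\alpha\in\Omega$. For local $X$, put
\begin{align*}
\pi X&=\{\alpha\in\Omega:\alpha\text{ is $\Phi$-reflecting on }X\},\\
\sigma X&=\{\alpha\in\Omega:\alpha\text{ is $\check\Phi$-reflecting on }X\}.
\end{align*}
By (H2) and (H4), the local sets form a Boolean algebra closed under $\sigma$ and $\pi$. When $(\Omega,\Phi)=(\Omega_1,\Pi^1_1)$, we identify a pattern with its set of witnesses and write, e.g., $\sigma\wedge\pi\sigma$ for $\sigma^1_1(\varnothing)\wedge\pi^1_1(\sigma^1_1(\varnothing))$.

Say that $p\in L_\alpha$ is \emph{$X$-valid} (respectively, \emph{$X$-refuted}) \emph{at $\alpha$} if it is true (respectively, false) at every $\beta\in X\cap\alpha$ with $p\in L_\beta$. Both notions are first-order over $L_\alpha$, and
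\begin{align*}
\alpha\in\sigma X&\iff\text{every $p$ which is $X$-valid at $\alpha$ is true at $\alpha$},\\
\alpha\in\pi X&\iff\text{every $p$ which is $X$-refuted at $\alpha$ is false at $\alpha$}.
\end{align*}
Hence membership in $\sigma X$ is $\Phi$, and membership in $\pi X$ is $\check\Phi$.

\begin{lemma}\label{LemExist}
Let $\alpha$ be as in \textup{(H5)}. If $X$ is local and $\alpha\in X$, then $\alpha\in\sigma X\cap\pi X$. In particular, $\alpha$ witnesses every pattern.
\end{lemma}
\proof
If $p\in L_\alpha$ is true at $\alpha$, then $L_{\alpha'}$ satisfies ``$p$ is true at some $\beta\in X$ with $p\in L_\beta$.'' So does $L_\alpha$, which interprets this statement correctly by (H4). The same holds with ``false'' for ``true.''
\endproof

\begin{theorem}\label{ThmLaws}
Let $X,Y,Z$ be local, let $D$ be $\sigma$ or $\pi$, and let $U$ be $\sigma Z$ or the complement of $\pi Z$. Then:
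\begin{enumerate}
\item[(R1)] $D$ preserves finite unions, including the empty one, $DDX\subseteq DX$, and $DX=D(X\setminus DX)$;
\item[(R2)] $\sigma X\cap\pi Y\subseteq\pi(Y\cap\sigma X)\cap\sigma(X\cap\pi Y)$;
\item[(R3)] $\sigma X\subseteq\sigma(X\cap\pi X)$;
\item[(R4)] $\pi\sigma X\subseteq\pi X\cup\sigma X$;
\item[(R5)] $\sigma(X\cap U)\cap\sigma(Y\setminus U)\subseteq\sigma(X\cap\sigma Y)$.
\end{enumerate}
\end{theorem}

For patterns, transitivity, (R2), and (R3) are in \cite[\S3]{Ag21}. Law (R4) strengthens the result proved there that a $\pi\sigma s$-reflecting ordinal is $\pi s$-reflecting unless it is $\Sigma^1_1$-reflecting. Law (R5) appears to be new.

\proof
(R1). If one statement fails to reflect to $X$ and another fails to reflect to $Y$, then their conjunction fails to reflect to $X\cup Y$. For transitivity, reflect twice. For the last identity, note that the least member of $X$ to which a statement reflects is not in $DX$.

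(R2). Conjoin the statement to be reflected with the $\Phi$ definition of $\sigma X$, or with the $\check\Phi$ definition of $\pi Y$.

(R3). Let $\alpha\in\sigma X$. By (R2), we may assume $\alpha\notin\pi X$. Among the $p$ which are true and $X$-refuted at $\alpha$, choose one of least stage. Then $\alpha$ satisfies the $\check\Phi$ statement
\[\forall q\,\big(q\text{ is $X$-refuted}\to\neg(q<^*p)\big).\]
Reflect it, together with any given true $\check\Phi$ statement, to some $\beta\in X\cap\alpha$. There $p$ is false, so every $q$ true at $\beta$ satisfies $q<^*p$ and hence is not $X$-refuted at $\beta$. Thus $\beta\in\pi X$.

(R4). Suppose $\alpha\in\pi\sigma X$ belongs to neither $\pi X$ nor $\sigma X$. Choose $p$ true and $X$-refuted at $\alpha$, and $q$ false and $X$-valid at $\alpha$. The statement $p<^*q$ holds at $\alpha$, and so at some $\beta\in\sigma X\cap\alpha$. The $\check\Phi$ statement $\neg(q<^*p)$ then holds at $\beta$, and so at some $\gamma\in X\cap\beta$. This is absurd, since $q$ is true and $p$ is false at $\gamma$.

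(R5). Choose $p\in L_\omega$ which is true exactly at the members of $U$, and put $Y'=Y\setminus U$. Let $\alpha$ belong to the left-hand side. If $q$ is $Y'$-valid at $\alpha$, then $q<^*p$ holds at every $\beta\in Y'\cap\alpha$ with $q\in L_\beta$. It therefore holds at $\alpha$, as otherwise its negation would reflect to $Y'$. Hence $\alpha$ satisfies the $\check\Phi$ statement
\[\forall q\,\big(q\text{ is $Y'$-valid}\to\neg(p\leq^*q)\big).\]
Reflect it, together with any given true $\check\Phi$ statement, to some $\beta\in X\cap U$. There $p$ is true, so every $q$ which is $Y'$-valid at $\beta$ has smaller stage than $p$ and is true. Thus $\beta\in\sigma Y'\subseteq\sigma Y$.
\endproof

\section{Traces and Worms}\label{SectTraces}
A \emph{transfer algebra} is a Boolean algebra with operators $\sigma,\pi$ satisfying (R1)--(R5). In this section we work in an arbitrary transfer algebra. We keep the set notation, write $0$ and $1$ for the extreme elements, and put
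\[\overline X=X\cup\sigma X.\]

A \emph{point} is an ultrafilter of the algebra. Write $x\rS y$ if $\sigma Y\in x$ for all $Y\in y$, and define $x\rP y$ likewise from $\pi$. As usual for operators preserving finite unions, $\sigma Y\in x$ if, and only if, some $S$-successor of $x$ contains $Y$; and similarly for $\pi$ and $P$. By (R1), both relations are transitive.

\begin{lemma}\label{LemPoints}
Let $x,y,z$ be points.
\begin{enumerate}
\item If $x\rP y$ and $\sigma Z\in x$, then $\sigma Z\in y$. If $x\rS y$ and $\pi Z\in x$, then $\pi Z\in y$.
\item If $x\rS y$, then $y\rP y$.
\item If $x\rP y\rS z$, then $x\rP z$ or $x\rS z$.
\item Suppose $x\rS y$ and $x\rS z$. If $y$ contains, and $z$ omits, an element $U$ of the form $\sigma Z$ or $1\setminus\pi Z$, then $y\rS z$.
\end{enumerate}
\end{lemma}
\proof
(1) If $x\rP y$ and $\sigma Z\in x\setminus y$, then $x$ contains $\sigma Z\cap\pi(1\setminus\sigma Z)$, which is $0$ by (R2). The other assertion is symmetric.

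(2) Otherwise, $y$ contains some $X=Y\setminus\pi Y$. But $X\cap\pi X=0$, so $\sigma X=0$ by (R3).

(3) Otherwise, there is $Z\in z$ with $\pi Z,\sigma Z\notin x$. But $\pi\sigma Z\in x$, contrary to (R4).

(4) Otherwise, there is $Y\in z$ with $X=1\setminus\sigma Y\in y$. Then $x$ contains $\sigma(X\cap U)\cap\sigma(Y\setminus U)$, which is $0$ by (R5).
\endproof

\begin{definition}
A \emph{scale} is a sequence $(B_\lambda)_{\lambda<\Lambda}$ of limit length such that $B_0=1$, $B_{\lambda+1}=\sigma B_\lambda$, $B_\mu\subseteq\sigma B_\lambda$ whenever $\lambda<\mu$, and $B_\lambda\subseteq\pi1$ for limit $\lambda$. Put $E_\lambda=B_\lambda\setminus\sigma B_\lambda$. A \emph{$\lambda$-trace} of a point $x$ is a point $u$ containing $E_\lambda$ such that $u=x$ or $x\rS u$.
\end{definition}

Until Section \ref{SectHigher}, the only scale we need is $B_n=\sigma^n1$, $n<\omega$. By (R1), $x$ has a $\lambda$-trace if, and only if, $\overline B_\lambda\in x$.

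\begin{lemma}\label{LemTraces}
\
\begin{enumerate}
\item All $\lambda$-traces of $x$ contain the same elements of the forms $\sigma Z$ and $\pi Z$. Hence they have the same $S$-successors and the same $P$-successors.
\item If $u$ is a $\mu$-trace of $x$ and $\lambda<\mu$, then $x$ and $u$ have the same $\lambda$-traces, and these are $S$-successors of $u$.
\item Suppose $E_\mu\in u$ and $u\rP y$. If $\lambda<\mu$, then $u$ and $y$ have the same $\lambda$-traces. If $\lambda\geq\mu$, then every $\lambda$-trace of $y$ is a $P$-successor of $u$.
\end{enumerate}
\end{lemma}
\proof
(1) If $E_\lambda\in x$, then $x$ is its only $\lambda$-trace. Otherwise, any two $\lambda$-traces are $S$-successors of $x$. Neither is an $S$-successor of the other, since both contain $B_\lambda$ and omit $\sigma B_\lambda$. Apply Lemma \ref{LemPoints}(4).

(2) Both $x$ and $u$ contain $\sigma B_\lambda$, so neither is its own $\lambda$-trace. Every $\lambda$-trace of $u$ is one of $x$, by transitivity. If $u\neq x$ and $z$ is a $\lambda$-trace of $x$, then $\sigma B_\lambda\in u\setminus z$, so $u\rS z$ by Lemma \ref{LemPoints}(4).

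(3) Let $\lambda<\mu$. By Lemma \ref{LemPoints}(1), every $P$-successor of $u$ contains $\sigma B_\lambda$, and every $S$-successor of $u$ is one of $y$. Conversely, a $\lambda$-trace $z$ of $y$ omits $\sigma B_\lambda$. So $y\rS z$ and $u\rP z$ fails, whence $u\rS z$ by Lemma \ref{LemPoints}(3).

Now let $\lambda\geq\mu$ and let $z\neq y$ be a $\lambda$-trace of $y$. Since $\overline B_\mu\in z$ and $\sigma B_\mu\notin u$, we cannot have $u\rS z$. So $u\rP z$, again by Lemma \ref{LemPoints}(3).
\endproof

A \emph{$\GLP$-family} of length $\Lambda$ is a sequence of operators $\dia\lambda$, $\lambda<\Lambda$, that preserve finite unions and satisfy $\dia\lambda X\subseteq\dia\lambda(X\setminus\dia\lambda X)$ and
\[\dia\mu X\subseteq\dia\lambda X,\qquad \dia\lambda X\cap\dia\mu Y\subseteq\dia\mu(Y\cap\dia\lambda X)\qquad(\lambda<\mu).\]
These are the axioms of the logic $\GLP_\Lambda$ in algebraic form. Given a scale, define
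\[T_\lambda X=\overline{E_\lambda\cap X},\qquad \dia\lambda X=T_\lambda\pi X\cup\sigma(E_{\lambda-1}\cap X).\]
Here and below, anything involving $\lambda-1$ is omitted unless $\lambda$ is a successor. Note that $T_\lambda X\in x$ if, and only if, some $\lambda$-trace of $x$ contains $X$.

\begin{theorem}\label{ThmGLP}
The operators $\dia\lambda$ form a $\GLP$-family, and $\dia\lambda1=\overline B_\lambda$ for $\lambda>0$.
\end{theorem}
We call this the \emph{derived family} of the scale.
\proof
If $x$ has a $\lambda$-trace $u$, let $R_\lambda(x)$ consist of the $P$-successors of $u$ and the $(\lambda-1)$-traces of $u$. Otherwise, let $R_\lambda(x)$ be empty. By Lemma \ref{LemTraces}, this does not depend on $u$, and $\dia\lambda X\in x$ if, and only if, some member of $R_\lambda(x)$ contains $X$. If $\lambda>0$ and $u$ exists, then $R_\lambda(x)$ is nonempty; at limits this uses $B_\lambda\subseteq\pi1$. This gives the formula for $\dia\lambda1$.

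Let $\lambda<\mu$ and $y\in R_\mu(x)$, and let $u$ be a $\mu$-trace of $x$. We claim that $x$ and $y$ have a common $\lambda$-trace $v$ with $v\rP y$.
\begin{itemize}
\item If $u\rP y$, let $v$ be any $\lambda$-trace of $x$. Then $u\rS v$, so $v\rP y$ by Lemma \ref{LemPoints}(1), and $v$ is a $\lambda$-trace of $y$ by Lemma \ref{LemTraces}(3).
\item If $y$ is a $(\mu-1)$-trace of $u$, then $y\rP y$ by Lemma \ref{LemPoints}(2). Let $v$ be any $\lambda$-trace of $y$. It is a $\lambda$-trace of $x$, and $v\rP y$ by Lemma \ref{LemPoints}(1).
\end{itemize}
The claim yields $y\in R_\lambda(x)=R_\lambda(y)$, and hence both axioms relating $\dia\lambda$ to $\dia\mu$.

It remains to show $\dia\lambda X\subseteq\dia\lambda(X\setminus\dia\lambda X)$. Suppose that $\dia\lambda X\in x$, but that every member of $R_\lambda(x)$ containing $X$ also contains $\dia\lambda X$. Passing to a trace, we may assume $E_\lambda\in x$. A $(\lambda-1)$-trace has no $\lambda$-trace and so omits $\dia\lambda X$. Hence no $(\lambda-1)$-trace of $x$ contains $X$, and so $\pi X\in x$. Put $Z=E_\lambda\cap\pi X$. Then:
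\begin{equation}\label{EqLob}
\text{every $P$-successor $y$ of $x$ containing $X$ has a $\lambda$-trace containing $Z$.}
\end{equation}
Indeed, $y$ contains $\dia\lambda X$ and has the same $(\lambda-1)$-traces as $x$.

By \eqref{EqLob} and Lemma \ref{LemTraces}(3), $\pi Z\in x$. By (R1), some $P$-successor $z$ of $x$ contains $Z\setminus\pi Z$. Choose $y$ containing $X$ with $z\rP y$. Then $x\rP y$, so $y$ has a $\lambda$-trace containing $Z$. By Lemma \ref{LemTraces}(3) applied to $z$, this trace is a $P$-successor of $z$. Thus $\pi Z\in z$, a contradiction.
\endproof

A \emph{closed formula} is built from $\top$ by Boolean connectives and modalities. A \emph{worm} is a closed formula $\dia{\lambda_1}\cdots\dia{\lambda_k}\top$, also written $\lambda_1\cdots\lambda_k$. We write $\vdash$ and $\equiv$ for implication and equivalence provable in $\GLP_\Lambda$, and we use the same notation for a formula and for its value in a given family. The following facts are known; see \cite{Be04,Be05,BFJ,FJ}.

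\begin{enumerate}
\item[(W1)] A conjunction of worms is equivalent to a worm, and every closed formula is equivalent to a Boolean combination of worms. If $\lambda<\mu$, then $\dia\mu(F\wedge\dia\lambda G)\equiv\dia\mu F\wedge\dia\lambda G$.
\item[(W2)] For worms $A$ and $A'$, exactly one of $A\equiv A'$, $A\vdash\dia0A'$, and $A'\vdash\dia0A$ holds. The relation $A'\vdash\dia0A$ wellorders the worms modulo $\equiv$. The least worm is $\top$, and the successor of $A$ is $\dia0A$. We denote the rank of $A$ by $o(A)$.
\item[(W3)] If $\Lambda=\omega^\alpha$ with $\alpha>0$, this wellorder has length $\varphi_\alpha(0)$. For $\Lambda=\omega$, the length is $\varepsilon_0$, and
\[o(\top)=0,\qquad o(A0A')=o(A')+1+o(A),\qquad o(A^{\uparrow})=\omega^{o(A)}\quad(A\neq\top),\]
where $A^\uparrow$ results from adding $1$ to each letter of $A$.
\end{enumerate}
Provability and the reductions in (W1) are computable from the ordering of $\Lambda$. By (W2), $A\vdash A'$ implies $o(A)\geq o(A')$.

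We put $\top_0=\top$ and $\top_\lambda=\dia\lambda\top$ for $\lambda>0$. In a derived family, $\top_\lambda=T_\lambda1=\overline B_\lambda$.

\section{Non-Linear Patterns}\label{SectFull}
We now use the scale $B_n=\sigma^n1$, for which $\overline B_n=B_n$. Patterns can be evaluated in any transfer algebra, with the empty pattern denoting $1$. Define the \emph{depth} of a pattern by
\[d(\varnothing)=d(\pi s)=0,\qquad d(\sigma s)=d(s)+1,\qquad d(s\wedge t)=\max\{d(s),d(t)\}.\]

\begin{lemma}\label{LemDescent}
Let $s$ be a pattern. Then $s\subseteq B_{d(s)}$. If $s\in x$ and $m\geq d(s)$, then every $m$-trace of $x$ contains $s$. Consequently,
\[s\subseteq T_{d(s)}s\subseteq\overline s\qquad\text{and}\qquad\sigma s=\sigma(E_{d(s)}\cap s).\]
\end{lemma}
\proof
The first assertion is an immediate induction. We prove the second by induction too. The empty pattern and conjunctions are trivial, and the case $s=\pi t$ is Lemma \ref{LemPoints}(1).

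Let $s=\sigma t$, and choose $y$ containing $t$ with $x\rS y$. Then $y$ has a $d(t)$-trace $z$, which contains $t$ by the induction hypothesis. This $z$ is a $d(t)$-trace of $x$. Since $m>d(t)$, Lemma \ref{LemTraces}(2) shows that $u\rS z$ for every $m$-trace $u$ of $x$. Hence $\sigma t\in u$.

The consequences follow because every point containing $s$ has a $d(s)$-trace containing $s$.
\endproof

For $m\geq d(s)$, define a closed formula $W_m(s)$ as follows:
\begin{align*}
W_m(\varnothing)&=\top_m, & W_m(s\wedge t)&=W_m(s)\wedge W_m(t),\\
W_m(\sigma s)&=\top_m\wedge W_{d(s)}(s), & W_m(\pi s)&=\dia m\,W_{\max\{m,d(s)\}}(s).
\end{align*}
By (W1), it is equivalent to a worm. Put $W(s)=W_{d(s)}(s)$.

\begin{proposition}\label{PropTranslation}
If $m\geq d(s)$, then $T_ms=W_m(s)$ in every transfer algebra.
\end{proposition}
\proof
We use induction on $s$. The empty pattern is covered by Theorem \ref{ThmGLP}. By Lemma \ref{LemTraces}(1), all $m$-traces of a point contain the same patterns, so $T_m(s\wedge t)=T_ms\cap T_mt$.

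Consider $\sigma s$, so that $m>d(s)$, and let $u$ be an $m$-trace of $x$. By Lemma \ref{LemDescent}, $\sigma s\in u$ if, and only if, some $d(s)$-trace of $u$ contains $s$. By Lemma \ref{LemTraces}(2), this means $T_{d(s)}s\in x$.

Consider $\pi s$. Let $k=\max\{m,d(s)\}$ and suppose $E_m\in u$. If $u\rP y$ and $s\in y$, then $y$ contains $B_m$, by Lemma \ref{LemPoints}(1), as well as $B_{d(s)}$. So $y$ has a $k$-trace, and $T_ks\in y$ by Lemma \ref{LemDescent}. Conversely, if $u\rP y$ and $T_ks\in y$, then some $k$-trace of $y$ contains $s$, and it is a $P$-successor of $u$ by Lemma \ref{LemTraces}(3). Therefore
\[T_m\pi s=T_m\pi T_ks=\dia mT_ks,\]
the last equality because $T_ks$ is disjoint from $E_{m-1}$.
\endproof

\begin{lemma}\label{LemOnto}
For every worm $A$ over $\omega$, one can compute a pattern $s$ such that $W(s)\equiv A$ and $d(s)$ is the first letter of $A$ (or $0$, if $A=\top$).
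\end{lemma}
\proof
For $A=\top$, take $s=\varnothing$. Let $A=\dia mA'$, and let $s'$ be the pattern obtained for $A'$. If $d(s')\geq m$, take $s=\sigma^m\wedge\pi s'$. Then $W(s)\equiv\top_m\wedge\dia mA'\equiv A$. If $d(s')<m$, take $s=\sigma^m\wedge\sigma s'$. Then $W(s)\equiv\dia m\top\wedge A'\equiv A$ by (W1), since $A'$ is $\top$ or begins with a letter below $m$.
\endproof

\begin{proof}[Proof of Theorem \ref{ThmMain}]
We work with the local subsets of $\Omega_1$ and show that
\[\text{the rank of $s$ in the reflection order is }o(W(s)).\]
By Lemma \ref{LemDescent} and Proposition \ref{PropTranslation}, $s\subseteq W(s)\subseteq s\cup\sigma s$. The set $s$ is nonempty by Lemma \ref{LemExist}, and every member of $\sigma s$ exceeds a member of $s$. So $\min s=\min W(s)$. By Lemma \ref{LemOnto}, every worm is nonempty, and the least elements of worms are exactly the least witnesses of patterns.

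Equivalent worms define the same set. If $o(A)<o(A')$, then
\[A'\subseteq\dia0A\subseteq\pi A\cup\sigma\pi A,\]
so $\min A<\min A'$. This proves the formula for the rank. The theorem now follows from (W3).
\end{proof}

\begin{example}
Here are some values of the rank function:
\[\begin{array}{c|ccccccc}
s&\pi&\sigma&\sigma\pi\sigma&\sigma\wedge\pi&\sigma\sigma&\sigma\wedge\pi\sigma\sigma&\sigma\sigma\wedge\pi\\ \hline
W(s)&0&1&101&11&2&12&22\\
\text{rank}&1&\omega&\omega\cdot2&\omega^2&\omega^\omega&\omega^{\omega+1}&\omega^{\omega^2}
\end{array}\]
The first five agree with \cite{Ag21}. Let $w_0=1$ and $w_{m+1}=\omega^{w_m}$. Then $\sigma^m$ has rank $w_m$ for $m\geq1$, and the rank of $\sigma^m\pi s$ is the rank of $s$ plus $w_m$. So the ranks of linear patterns are the finite sums of the $w_m$. These have order type $\omega^\omega$, which recovers the main theorem of \cite{Ag21}.
\end{example}

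\section{Boolean Patterns}\label{SectBoolean}
We keep the scale $B_n=\sigma^n1$ and put $Q_k=\pi^k1$. Call an element \emph{simple} if it is given as a finite union of terms of the forms $Q_k$ and $Q_k\setminus Q_{k+1}$. Since the $Q_k$ decrease, Boolean combinations of simple elements are simple.

For $N$ fixed, let $X_k=B_N\cap Q_k$. By (R2), $B_N\cap\pi Y=B_N\cap\pi(B_N\cap Y)$ for all $Y$, so $X_k\setminus\pi X_k=X_k\setminus Q_{k+1}$. Hence, if $b$ is simple and $k$ is the least index of a term of $b$, then
\begin{equation}\label{EqSandwich}
X_k\setminus\pi X_k\subseteq B_N\cap b\subseteq X_k.
\end{equation}

\begin{lemma}\label{LemNormal}
From a Boolean pattern $s$, one can compute closed formulas $F_m$ $(m<\omega)$, a number $N$, and a simple $b$ such that, in every transfer algebra,
\[T_ms=F_m\quad\text{for all }m,\qquad B_N\cap s=B_N\cap b.\]
\end{lemma}
\proof
We use induction on $s$, noting that $N$ may always be increased. The empty pattern is trivial. By Lemma \ref{LemTraces}(1), $T_m$ preserves intersections of Boolean patterns and $T_m(1\setminus s)=B_m\setminus T_ms$. This handles the connectives. Suppose that $F_m$, $N$, and $b$ have been found for $s$.

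\emph{The pattern $\sigma s$.} Every $S$-successor of a point containing $E_m$ contains some $E_n$ with $n<m$. So
\[T_m\sigma s=B_m\cap\bigcup_{n<m}F_n.\]
Similarly,
\[B_{N+1}\cap\sigma s=B_{N+1}\cap\Big(\bigcup_{n<N}F_n\cup\sigma(B_N\cap b)\Big).\]
By Lemma \ref{LemPoints}(2), every $S$-successor contains all the $Q_k$. So $\sigma(B_N\cap b)$ is $B_{N+1}$ if $b$ has a term of the form $Q_k$, and is $0$ otherwise. Write $F_0,\dots,F_{N-1}$ as Boolean combinations of worms, and choose $M>N$ above all their letters. By (W1) and induction on length, $\dia M\top$ implies each of these worms. Thus $B_M\cap\sigma s$ is $B_M$ or $0$, and we can compute which.

\emph{The pattern $\pi s$.} Let $k$ be the least index of a term of $b$. If $b$ has no terms, read $X_k$ and $Q_{k+1}$ as $0$. By \eqref{EqSandwich} and (R1), $\pi(B_N\cap s)=\pi X_k$. Therefore
\[B_N\cap\pi s=B_N\cap Q_{k+1}.\]
To find $T_m\pi s$, increase $N$ so that $N\geq m$. Every $P$-successor of an $m$-trace contains $B_m$, so
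\[T_m\pi s=\bigcup_{m\leq n<N}\dia m(E_n\cap F_n)\ \cup\ T_m\pi X_k.\]
Here $E_n=\top_n\wedge\neg\top_{n+1}$ is a closed formula. So is $T_m\pi X_k$, by Proposition \ref{PropTranslation}, since $\pi X_k$ is an ordinary pattern of depth $0$.
\endproof

\begin{proof}[Proof of Theorem \ref{ThmBoolean}]
Let $s$ be a Boolean pattern. In every transfer algebra,
\[s=\bigcup_{m<N}(E_m\cap F_m)\ \cup\ (B_N\cap b).\]
By (W1), the first union is a disjunction of formulas $A\wedge\neg A_1\wedge\dots\wedge\neg A_r$, where $A$ and the $A_i$ are worms. Discard every disjunct in which $A\vdash A_i$ for some $i$. If no disjunct remains and $b$ has no terms, then $s=0$ in every transfer algebra.

Otherwise, we locate the least element of $s$ in $\Omega_1$. In a remaining disjunct, each $A\wedge A_i$ is a worm that implies $A$ and is not equivalent to it. So it has larger rank, and hence a larger least element. Thus $\min A\notin A_i$ for all $i$, and the least element of the disjunct is $\min A$. If $b$ has a term, then $B_N\cap b$ has least element $\min X_k$, by \eqref{EqSandwich}. By Lemma \ref{LemOnto} and Theorem \ref{ThmMain}, each of these finitely many ordinals is the least witness of an ordinary pattern, and we can compute which is smallest.

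We have shown that it is decidable whether a Boolean pattern is empty in $\Omega_1$, and that if it is, then it is $0$ in every transfer algebra. Apply this to $s\setminus t$. The converse is Theorem \ref{ThmLaws}.
\end{proof}

\section{Higher Patterns}\label{SectHigher}
Each level of reflection supplies a pair of operators. We shall add these pairs one at a time, from the highest level down. The worms obtained at one step become the scale for the next.

\begin{definition}
An operator $D$ \emph{dominates} the pair $(\sigma,\pi)$ if $DX\subseteq\sigma X\cap\pi X$ for all $X$, and $D(X\cap U)=DX\cap U$ whenever $U$ has the form $\sigma Z$ or $\pi Z$.
\end{definition}

Fix a transfer algebra with a possibly empty $\GLP$-family $(D_\nu)_{\nu<\Theta}$ whose members dominate $(\sigma,\pi)$. Then $\sigma,D_0,D_1,\dots$ is a $\GLP$-family of length $1+\Theta$. Enumerate its worms, modulo $\equiv$ and in increasing order, as $(B_\lambda)_{\lambda<\Lambda}$. This is a scale by (W2); for limit $\lambda$, the worm $B_\lambda$ must begin with some $D_\nu$, and so $B_\lambda\subseteq\pi1$.

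A \emph{$D$-worm} is a worm in the $D_\nu$ alone, and a \emph{mixed term} is built from $D$-worms by $\wedge$, $\sigma$, and $\pi$. By (W1), each $B_\lambda$ can be written as a mixed term without $\pi$.

\begin{proposition}\label{PropStep}
The elements $\overline s$, for $s$ a mixed term, are exactly the elements $\overline A$, for $A$ a worm of the derived family of $(B_\lambda)_{\lambda<\Lambda}$.
\end{proposition}
\proof
Given a mixed term $s$, replace its outermost subterms of the form $\pi t$ by $\top$. The result is equivalent to a unique $B_\lambda$; put $d(s)=\lambda$. Thus $d(\pi t)=0$ and $d(\sigma t)=d(t)+1$. Write $\mu\sqsupseteq\lambda$ if $B_\mu\vdash B_\lambda$. This relation is transitive and implies $\mu\geq\lambda$. Moreover, $\mu\sqsupseteq\lambda+1$ if, and only if, $\mu>\lambda$.

Lemma \ref{LemDescent} holds for mixed terms, with $\mu\sqsupseteq d(s)$ in place of $m\geq d(s)$. The proof is the same, with one new base case: if $s$ is a $D$-worm, then every $\mu$-trace contains $B_\mu\subseteq B_{d(s)}=s$. In particular,
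\begin{equation}\label{EqClosure}
\overline s=\overline{T_{d(s)}s}.
\end{equation}

We show by induction on $s$ that $T_\mu s$ is a worm of the derived family whenever $\mu\sqsupseteq d(s)$. If $s$ is a $D$-worm, then $T_\mu s=\top_\mu$. By this and Lemma \ref{LemTraces}(1), all $\mu$-traces of a point agree on the terms $s$ with $\mu\sqsupseteq d(s)$. So $T_\mu$ preserves their conjunctions. Exactly as in Proposition \ref{PropTranslation},
\begin{equation}\label{EqSigma}
T_\mu\sigma t=\top_\mu\wedge T_{d(t)}t\qquad(\mu>d(t)).
\end{equation}

It remains to consider $T_\mu\pi t$. Write $t=H\wedge U$, where $H$ is a $D$-worm and $U$ is a possibly empty conjunction of subterms of the forms $\sigma t'$ and $\pi t'$. Call $(\mu,t)$ \emph{regular} if $\overline B_\mu\in y$ whenever $E_\mu\in u$, $u\rP y$, and $t\in y$. We treat the regular pairs first, and then show that every pair falls under one of two cases.

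\emph{Case 1: $(\mu,t)$ is regular.} The conjunctions $B_{d(t)}\wedge B_\mu$ and $B_{d(t)}\wedge B_{\mu+1}$ are members of the scale. Let $\kappa$ be the smaller of their indices. Then $\kappa\geq\mu$ and $\kappa\sqsupseteq d(t)$, and $\kappa=d(t)$ if $d(t)\geq\mu$.

Suppose $E_\mu\in u$, $u\rP y$, and $t\in y$. By regularity, $y$ contains one of the two conjunctions. So it has a $\kappa$-trace, and $T_\kappa t\in y$ by the extended Lemma \ref{LemDescent}. Conversely, if $u\rP y$ and $T_\kappa t\in y$, then $\pi t\in u$ by Lemma \ref{LemTraces}(3). As $T_\kappa t$ is disjoint from $E_{\mu-1}$, we obtain
\begin{equation}\label{EqPi}
T_\mu\pi t=\dia\mu T_\kappa t.
\end{equation}

The pair is regular if $\mu=0$, if $d(t)\geq\mu$, or, by Lemma \ref{LemPoints}(1), if $\mu$ is a successor. So suppose that $\mu>d(t)$ is a limit. By (W1), $B_\mu\equiv H'\wedge V$, where $H'$ is a $D$-worm and $V$ is $\top$ or has the form $\sigma Z$. Every $P$-successor of a point containing $E_\mu$ contains $V$. If $H\equiv H'$ or $H\vdash D_0H'$, then
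\[H\cap V\subseteq B_\mu\cup D_0(H'\cap V)\subseteq\overline B_\mu,\]
so the pair is again regular. By (W2), only the following case is left.

\emph{Case 2: $\mu>d(t)$ is a limit and $H'\vdash D_0H$.} Let $E_\mu\in u$. We claim that $\pi t\in u$ if, and only if, $U\in u$. If $U\in u$, then $u$ contains
\[D_0H\cap U=D_0(H\cap U)\subseteq\pi t.\]
Conversely, suppose $u\rP y$ and $t\in y$. Each conjunct $\pi t'$ of $U$ belongs to $u$ by transitivity. For each conjunct $\sigma t'$, some $d(t')$-trace of $y$ contains $t'$. Since $d(t')<\mu$, Lemma \ref{LemTraces}(3) makes this trace an $S$-successor of $u$, so $\sigma t'\in u$. This proves the claim.

Thus $T_\mu\pi t=T_\mu U$. Each conjunct of $U$ has depth $0$ or a successor depth below $\mu$, so the induction hypothesis applies to it. This completes the induction. By \eqref{EqClosure}, each $\overline s$ has the form $\overline A$.

For the converse, we follow Lemma \ref{LemOnto} and find $s$ such that $d(s)$ is the first letter of $A$ and $T_{d(s)}s=A$. For $A=\top$, take $s=\top$. Let $A=\dia\mu A'$, with $s'$ found for $A'$. If $d(s')\geq\mu$, take $s=B_\mu\wedge\pi s'$ and use \eqref{EqPi}, where $\kappa=d(s')$. If $d(s')<\mu$, take $s=B_\mu\wedge\sigma s'$ and use \eqref{EqSigma} and (W1). In both cases $d(s)=\mu$ and $T_\mu s=A$.
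\endproof

\begin{proposition}\label{PropTower}
Let $(\sigma_k,\pi_k)$, $1\leq k\leq N$, be pairs of operators on one Boolean algebra of sets of ordinals. Suppose that:
\begin{enumerate}
\item each pair satisfies \textup{(R1)--(R5)};
\item $\sigma_k$ and $\pi_k$ dominate $(\sigma_j,\pi_j)$ whenever $j<k$;
\item every member of $\sigma_1X\cup\pi_1X$ exceeds a member of $X$;
\item every term built from $1$ by $\wedge$ and these operators is nonempty.
\end{enumerate}
Then the least elements of these terms have order type $\theta_N$, and their comparison is decidable.
\end{proposition}
\proof
A \emph{$j$-term} is a term using only the pairs of index at least $j$. Put $\cl_jX=X\cup\sigma_jX$. By downward induction on $j$, we find a $\GLP$-family $\mathcal F_j$ of length $\theta_{N-j}$ whose members dominate all pairs of index below $j$, and such that
\begin{equation}\label{EqTower}
\{\cl_js:s\text{ a $j$-term}\}=\{\cl_jA:A\text{ a worm of }\mathcal F_j\}.
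\end{equation}

Apply Proposition \ref{PropStep} to $(\sigma_j,\pi_j)$ and the family $\mathcal F_{j+1}$, taken to be empty if $j=N$. Let $\mathcal F_j$ be the derived family. Its length is $\omega$ if $j=N$. Otherwise, its length is the order type of the worms over $1+\theta_{N-j-1}=\theta_{N-j-1}$, which is $\theta_{N-j}$ by (W3). A derived operator sends $X$ to a union of sets of the forms $E\cap\pi_jX$, $\sigma_j(E\cap\pi_jX)$, and $\sigma_j(E\cap X)$, with $E$ independent of $X$. So it dominates the lower pairs, by (2) and transitivity.

For $j=N$, the mixed terms are the $N$-terms, and \eqref{EqTower} follows. Let $j<N$. By (2) and transitivity,
\begin{equation}\label{EqReplace}
\cl_{j+1}X=\cl_{j+1}Y\quad\text{implies}\quad\sigma_jX=\sigma_jY,\quad\pi_jX=\pi_jY,\quad\cl_jX=\cl_jY.
\end{equation}
We claim that every $j$-term $s$ has the same image under $\cl_{j+1}$ as some mixed term. By (2), conjuncts of the forms $\sigma_jt$ and $\pi_jt$ can be moved outside the higher operators. Thus $s=H\wedge U$, where $H$ is a $(j+1)$-term and $U$ is a conjunction of terms $\sigma_jt$ and $\pi_jt$, with $t$ a proper subterm of $s$. By induction on $s$ and \eqref{EqReplace}, each $t$ can be replaced by a mixed term without changing $U$. Choose a worm $A$ of $\mathcal F_{j+1}$ with $\cl_{j+1}A=\cl_{j+1}H$. Then
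\[\cl_{j+1}s=\cl_{j+1}H\cap U=\cl_{j+1}(A\cap U),\]
which proves the claim. Interchanging the roles of $H$ and $A$ shows that every mixed term has the same image under $\cl_{j+1}$ as some $j$-term. Now \eqref{EqTower} follows from \eqref{EqReplace} and Proposition \ref{PropStep}.

By (3), (4), and \eqref{EqTower} for $j=1$, the least elements of terms are exactly the least elements of worms of $\mathcal F_1$. As in the proof of Theorem \ref{ThmMain}, these are ordered like the worms over $\theta_{N-1}$, that is, in type $\theta_N$. Finally, represent each letter of $\mathcal F_j$ by the corresponding worm of its scale. Every step of the translation from terms to worms is then effective.
\endproof

We now return to $L$. Assume $V=L$, fix $N\geq2$, and put
\[C_N=\{\alpha<\omega_1:L_\alpha\prec_{\Sigma_{N-1}}L_{\omega_1}\}.\]
This is a closed unbounded subset of $\omega_1$, contained in $\Omega_1$ and $\Pi_{N-1}$-definable over $L_{\omega_1}$. Put $\Phi_1=\Pi^1_1$, and $\Phi_k=\Sigma^1_k$ for $k\geq2$.

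We use the standard translation between second-order quantifiers and quantifiers over the hereditarily countable sets (cf.\ \cite[Lemma 25.25]{Je03}). For $k\geq2$, it says that the $\Sigma^1_k$ relations are exactly those of the form $L_{\omega_1}\models\psi(L_\alpha,a)$ with $\psi\in\Sigma_{k-1}$. Since $L_{\omega_1}$ satisfies collection, its $\Sigma_n$ relations are closed under bounded quantifiers.

\begin{lemma}\label{LemHigherStaged}
For $1\leq k\leq N$, the pair $(C_N,\Phi_k)$ is staged. The resulting pairs of operators $(\sigma_k,\pi_k)$ satisfy the hypotheses of Proposition \ref{PropTower}.
\end{lemma}
Note that for $k\geq2$ it is $\pi_k$ that expresses $\Sigma^1_k$-reflection.
\proof
For $\alpha\in C_N$, we have $C_N\cap\alpha=\{\beta<\alpha:L_\beta\prec_{\Sigma_{N-1}}L_\alpha\}$. Two countable elementary initial segments of $L_{\omega_1}$ give (H5). The rest of the case $k=1$ is Lemma \ref{LemStaged}.

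Let $k\geq2$. Then (H1) and (H2) follow from the translation. Write the universal relation as $\exists y\,\chi(y,L_\alpha,p)$ with $\chi\in\Pi_{k-2}$, and let $|p|_\alpha$ be the least $\gamma$ such that $L_\gamma$ contains such a $y$. The comparison relations are $\Sigma_{k-1}$, which gives (H3). For (H4), note that $L_\alpha$ evaluates $\Sigma_{k-1}$ statements about its elements as $L_{\omega_1}$ does.

If $j<k$, then $\Phi_j$ and $\check\Phi_j$ are contained in both $\Phi_k$ and $\check\Phi_k$. In particular, $\sigma_jZ$, $\pi_jZ$, and their complements are reflected by both $\sigma_k$ and $\pi_k$. This gives domination. Hypothesis (3) is clear, and (4) follows from Lemma \ref{LemExist}.
\endproof

\begin{lemma}\label{LemLevel}
The sets of countable witnesses of patterns of level $N$ are exactly the values of the terms of Proposition \ref{PropTower}. Every pattern of level below $N$ has a witness below $\min C_N$.
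\end{lemma}
\proof
Every $\alpha\in C_N$ is $\Sigma^1_N$-reflecting, since the existence of an ordinal satisfying a given $\Sigma^1_N$ statement is $\Sigma_{N-1}$.

Conversely, suppose $\alpha\in\Omega_1\setminus C_N$, and let $\beta=\sup(C_N\cap\alpha)<\alpha$. The sets that are $\Sigma_{N-1}$-definable in $L_{\omega_1}$ from parameters in $L_{\beta+1}$ form a $\Sigma_{N-1}$-elementary substructure. It is transitive, because every set in $L_{\omega_1}$ is countable there. So it is some $L_\gamma$ with $\beta<\gamma\in C_N$, and thus $\gamma>\alpha$. Hence $\alpha$ is the unique solution of a $\Sigma_{N-1}$ formula with parameters in $L_\alpha$. The property of being $\alpha$ is then both $\Sigma_{N-1}$ and $\Pi_{N-1}$ in these parameters. So $\alpha$ is neither $\Sigma^1_N$- nor $\Pi^1_N$-reflecting.

Let $t$ have level below $N$. By induction on $t$, being $t$-reflecting is $\Delta_{N-1}$ over $L_{\omega_1}$. A second induction shows that every $\alpha\in C_N$ is $t$-reflecting, and indeed $\Sigma^1_N$-reflecting on the $t$-reflecting ordinals. This proves the last assertion of the lemma. It also shows that $\sigma^1_N(t)$ defines $C_N$, the element $1$ of the algebra. Since membership in $C_N$ is $\Pi^1_N$, a $\Pi^1_N$-reflecting ordinal is $\Pi^1_N$-reflecting on $C_N$. So $\pi^1_N(t)$ defines $\sigma_N1$.

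An ordinal that reflects on a subset of $C_N$ is a limit point of $C_N$, and so belongs to $C_N$. Hence, on subsets of $C_N$, the operations $\sigma^1_k(\cdot)$ and $\pi^1_k(\cdot)$ agree with the corresponding operators of the algebra. Conjoining a pattern of level below $N$ does not change such a subset. By induction, every pattern of level $N$ defines the value of a term. Conversely, a term becomes such a pattern when $1$ is replaced by $\sigma^1_N(\varnothing)$.
\endproof

\begin{proof}[Proof of Theorem \ref{ThmHigher}]
Assume $V=L$. By Theorem \ref{ThmMain}, Proposition \ref{PropTower}, and Lemmas \ref{LemHigherStaged} and \ref{LemLevel}, the patterns of level $N\geq2$ are decidably ordered in type $\theta_N$, and they follow all patterns of lower level. So the order up to level $N$ has length $\theta_1+\dots+\theta_N=\theta_N$. The whole order has length $\sup_N\theta_N=\Gamma_0$.

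Now drop the hypothesis $V=L$. If $\alpha<\omega_1^L$, then $L_\alpha$ has a code in $L$. So $\Sigma^1_2$ and $\Pi^1_2$ statements about $L_\alpha$ are absolute to $L$, by Shoenfield's theorem. A pattern of level at most $2$ therefore has the same witnesses below $\omega_1^L$ in $V$ as in $L$, and there is at least one. Thus the order of these patterns is absolute, and its length is $\theta_2=\varphi_{\varepsilon_0}(0)$.
\end{proof}

\begin{example}
The pattern $\sigma^1_2$ has rank $\varepsilon_0$. For $N=2$, the pattern $\pi^1_2$ is the term $\sigma_21=D_1\top$. In the family $\sigma_1,D_0,D_1,\dots$, this is the worm $\dia2\top$, so it is $B_{\omega^\omega}$. The corresponding worm of $\mathcal F_1$ is $\dia{\omega^\omega}\top$, whose predecessors are the worms over $\omega^\omega$. By (W3), $\pi^1_2$ has rank $\varphi_\omega(0)$.
\end{example}

\section{Concluding Remarks}
The arguments of Sections \ref{SectFull} and \ref{SectBoolean} apply to every staged pair. In particular, the patterns that use only $\sigma^1_n$ and $\pi^1_n$, for one fixed $n$, are ordered in type $\varepsilon_0$. This holds outright for $n=2$, and for every $n$ if $V=L$. The larger ordinals in Theorem \ref{ThmHigher} come entirely from the interaction between levels.

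Two questions are not settled here. Theorem \ref{ThmBoolean} concerns patterns without variables, and we do not know whether (R1)--(R5) also generate all inclusions that hold for arbitrary local sets. Nor do we know the length of the higher reflection order under Projective Determinacy. Stage comparison is available in that setting, but our verification of (H4) is not.

\end{document}
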